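# Strong f-genericity in NTP₂ groups

Claude

*Autonomous unpublished manuscript*

**Abstract:** A definable subset of a group $G$ is 'f-generic' if no infinite sequence of its left translates is $k$-inconsistent, for any $k$. A global type is 'strongly f-generic' over a model $M$ if none of its left translates forks over $M$. The structure theory of groups in NTP₂ theories, due to Montenegro, Onshuus and Simon, assumes that a strongly f-generic type exists. We prove that this assumption is equivalent to the purely combinatorial one that an f-generic type exists. The equivalence was known for simple theories, for definably amenable groups, and, by Stonestrom's answer to a question of Chernikov and Simon, for NIP theories. Our proof covers all type-definable groups in all NTP₂ theories. As applications, inp-minimal groups and NTP₂ groups with a bounded orbit have strongly f-generic types, and so satisfy $G^{00}_M=G^\infty_M$.

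**Notation:** We work in a monster model $\mathfrak C$ of a complete theory $T$, which is NTP₂ except in Section 5. We fix a group $G$ type-definable over $\varnothing$, and regard its multiplication and inversion as restrictions of total $\varnothing$-definable functions. Parameter sets and models are small, and 'translate' means left translate. For a formula $\psi(x,d)$ we put $\psi(G,d)=\{g\in G:\ \models\psi(g,d)\}$, and call such sets relatively definable. A type-definable set forks or divides when a partial type defining it does. We write $a\perp_A B$ if $\operatorname{tp}(a/AB)$ does not fork over $A$.

## 1 Introduction

Generic types are the basic tool of stable group theory, and they have two well-developed generalizations. In a simple theory, every definable group has a type all of whose translates are non-forking [11]. In an NIP theory, such types exist exactly when the group is definably amenable, that is, carries a translation-invariant Keisler measure [8, 7]. The class of NTP₂ theories contains both the simple and the NIP theories. It also contains natural structures that are neither, such as ultraproducts of the $p$-adic fields [2] and many bounded pseudo real closed fields [9].

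Two notions of genericity are available in this setting. A definable set $D\subseteq G$ is *f-generic* if there are no $k\in\omega$ and $g_0,g_1,\ldots\in G$ such that any $k$ of the sets $g_iD$ have empty intersection. A global type is f-generic if all of its formulas are. A global type is *strongly f-generic over $A$* if none of its translates forks over $A$. The second notion implies the first. The first refers only to translates of one set at a time, whereas the second also allows the parameters of the set to move.

Montenegro, Onshuus and Simon [10] developed the theory of NTP₂ groups that have a strongly f-generic type. They proved a stabilizer theorem for these groups and applied it to groups definable in bounded pseudo real closed fields. They also showed that definably amenable NTP₂ groups are among them. See [5, §5] for recent work on f-generic sets in theories with the fractional Helly property.

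Chernikov and Simon [7, Question 3.18] asked whether an NIP group with an f-generic type is definably amenable, or equivalently has a strongly f-generic type. Stonestrom [12] proved that it is. In NTP₂ theories the conclusion about measures is false, since there are groups in simple theories that are not definably amenable [4]. What remains is the question whether an f-generic type yields a strongly f-generic one. To our knowledge this has been open outside the simple, NIP and definably amenable cases. We answer it positively.

**Theorem 1.1.** *For a type-definable group $G$ in an NTP₂ theory, the following are equivalent:*

1. *$G$ has a global f-generic type.*
2. *The relatively definable subsets of $G$ that are not f-generic form an ideal.*
3. *No generic relatively definable subset of $G$ divides over $\varnothing$.*
4. *$G$ has a strongly f-generic type over every extension base.*
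5. *$G$ has a strongly f-generic type over some model.*

This is Theorem 3.6. As usual, a set is generic if finitely many of its translates cover $G$.

For definable $G$, condition (3) has a finite form. Given a formula $\phi(x,y)$ and numbers $m,k$, there is $n$ with the following property: if each of $n$ sets $\phi(G,c_1),\dots,\phi(G,c_n)$ covers $G$ with $m$ translates, then some $k$ of them have a common point. If $G$ has an invariant measure, this follows by counting, since each set has measure at least $1/m$. The theorem obtains it without a measure, from an assumption about translates alone.

We also determine which sets have no forking translate.

**Theorem 1.2.** *Suppose $G$ has a global f-generic type, and let $A$ be an extension base. No translate of $\phi(G,c)$ forks over $A$ if and only if $\bigcap_{i<n}\phi(G,c_i)$ is f-generic for every $n$ and every $A$-indiscernible sequence $(c_i)$ with $c_0=c$. In particular, every $A$-invariant f-generic type is strongly f-generic over $A$.*

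This is Theorem 3.7. Its last assertion fails without NTP₂, as we show in Section 5.

Our starting point is the central idea of [12, §3]. Suppose an intersection of several sets is f-generic. Then one of the sets can be translated by $\alpha^{-1}\beta$, with the others left in place, provided $\alpha$ and $\beta$ are indistinguishable over all the parameters involved. In [12] this move is repeated along a strict Morley sequence. The resulting alternation contradicts NIP unless f-generic types are $G^{00}$-invariant.

In an NTP₂ theory, alternation is no contradiction, and $G^{00}_M$ can depend on $M$. We have to produce a whole array, in which a single translation serves all the sets in a row, although each set initially needs a translation that depends on its own parameters. The new ingredient is to use an alternating product along an indiscernible sequence. For example,
$$u_1u_2^{-1}u_3=u_1\cdot(u_2^{-1}u_3)=(u_1u_2^{-1})\cdot u_3$$
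is one permitted move away from $u_1$, and also one permitted move away from $u_3$. Longer alternating products serve arbitrarily many sets at once.

Section 4 gives applications to connected components, inp-minimal groups, bounded orbits, reducts and group extensions.

## 2 Preliminaries

### 2.1 Forking in NTP₂ Theories

A formula $\chi(x,z)$ has TP₂ if there are $k\in\omega$ and tuples $(b_{j,i})_{j,i\in\omega}$ such that:

- each row $\{\chi(x,b_{j,i}):i\in\omega\}$ is $k$-inconsistent;
- each path $\{\chi(x,b_{j,f(j)}):j\in\omega\}$, for $f:\omega\to\omega$, is consistent.

The theory is NTP₂ if no formula has TP₂. By compactness, TP₂ follows from the existence of arbitrarily large finite arrays of this kind with a fixed $k$.

A set $A$ is an *extension base* if no type over $A$ forks over $A$. Every model is an extension base. We use the following results of Chernikov and Kaplan [6] and of Ben Yaacov and Chernikov [1], respectively.

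**Fact 2.1.** *Let $A$ be an extension base.*

1. *A formula, and hence a partial type, forks over $A$ if and only if it divides over $A$.*
2. *If $a\perp_AB$ and $c$ is any tuple, then there is $c'\equiv_{Aa}c$ with $ac'\perp_AB$.*

**Fact 2.2.** *Let $A$ be an extension base and $(c_i)_{i\in\omega}$ an $A$-indiscernible sequence. If a partial type $\pi(x,c_0)$ does not fork over $A$, then neither does $\bigcup_{i<n}\pi(x,c_i)$, for any $n$.*

In [1] this is stated for formulas and $n=2$. The general case follows by compactness and by grouping the sequence into blocks.

We also need the usual consequence of the Erdős–Rado theorem, valid in any theory (see [13]).

**Fact 2.3.** *Let $(c_i)_{i<\lambda}$ be a sequence of tuples of the same length, with $\lambda$ large enough in terms of $|T|$, $|B|$ and that length. Then there is a $B$-indiscernible sequence $(c'_i)_{i\in\omega}$ such that, for every $n$, there are $i_0<\dots<i_n$ with $c'_0\dots c'_n\equiv_Bc_{i_0}\dots c_{i_n}$.*

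Two standard consequences of Ramsey's theorem and compactness will be used without comment. First, a $B$-indiscernible sequence is indiscernible over some model containing $B$. Second, if $\psi(x,d)$ divides over $A$ and $e$ is any tuple, then there is an $A$-indiscernible sequence $(e_t,d_t)_{t\in\mathbb Q}$ with $(e_0,d_0)=(e,d)$ such that $\{\psi(x,d_t):t\in\mathbb Q\}$ is inconsistent.

### 2.2 f-Genericity

This subsection is known in substance; see [7, §3], [10, §3] and [12, §2.3]. We give the proofs because we need the statements for type-definable sets and without assuming strongly f-generic types.

**Definition 2.4.** Let $W\subseteq G$ be type-definable over $B$. We call $W$ *f-generic* if $\bigcap_{i\in\omega}h_iW\neq\varnothing$ for every $B$-indiscernible sequence $(h_i)_{i\in\omega}$ in $G$. Equivalently, no translate of $W$ divides over $B$.

**Lemma 2.5.** *$W$ is not f-generic if and only if there is $k\in\omega$ such that, for every small $\lambda$, there is a sequence $(h_i)_{i<\lambda}$ in $G$ for which any $k$ of the sets $h_iW$ have empty intersection.*

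*Proof.* If an indiscernible sequence witnesses that $W$ is not f-generic, then by compactness $\bigcap_{i<k}h_iW=\varnothing$ for some $k$. Stretch the sequence to length $\lambda$. The converse follows from Fact 2.3. ∎

So f-genericity does not depend on $B$. It is preserved by translations, by automorphisms and by passing to supersets. When $G$ and $W$ are definable, it agrees by compactness with the definition in the introduction. An f-generic set is non-empty, and $G$ itself is f-generic.

A global type $p$ on $G$ is f-generic if $\psi(G,d)$ is f-generic for every $\psi(x,d)\in p$. By compactness, every type-definable subset of $G$ on which $p$ concentrates is then f-generic. A type over a small set is f-generic if its set of realizations is.

A type that is strongly f-generic over $A$ is f-generic. Indeed, if $\psi(x,d)$ belongs to it, then no translate of $\psi(G,d)$ divides over $A$, and hence none divides over $Ad$.

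**Proposition 2.6.** *Let $W\subseteq G$ be type-definable over a model $N$, and let $g\in G$ with $\operatorname{tp}(g/N)$ f-generic. If $g^{-1}W$ does not divide over $N$, then $W$ is f-generic.*

*Proof.* Suppose $W$ is not f-generic. For large $\lambda$, take an $N$-indiscernible sequence $(h_i)_{i<\lambda}$ in $G$ such that the sets $h_iW$ are $k$-inconsistent. Let $R$ be the set of realizations of $\operatorname{tp}(g/N)$. As $R$ is f-generic, saturation gives $u\in\bigcap_{i<\lambda}h_iR$.

The elements $g_i=h_i^{-1}u$ lie in $R$, and the sets $g_i^{-1}W=u^{-1}h_iW$ are $k$-inconsistent. Fact 2.3 gives an $N$-indiscernible sequence with the same two properties. So $g^{-1}W$ divides over $N$. ∎

**Corollary 2.7.** *$G$ has a global f-generic type if and only if its relatively definable non-f-generic subsets form an ideal.*

*Proof.* If they form an ideal, it is proper, and any global type on $G$ avoiding all its members is f-generic.

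Conversely, let $p$ be a global f-generic type, let $W_1,W_2$ be non-f-generic sets defined over a model $N$, and let $g\models p|_N$. By Proposition 2.6, both $g^{-1}W_1$ and $g^{-1}W_2$ divide over $N$. By Fact 2.1, so does $g^{-1}(W_1\cup W_2)$. Hence $W_1\cup W_2$ is not f-generic. ∎

## 3 Results

In Sections 3.1 and 3.2 we assume that $G$ has a global f-generic type.

### 3.1 Moving One Set in an Intersection

We begin with an NTP₂ version of the chain condition in [12, §3.2]. The invariant types used there are replaced by Facts 2.2 and 2.3.

**Lemma 3.1.** *Let $A$ be an extension base and $(c_i)_{i\in\omega}$ an $A$-indiscernible sequence. Let $W(c_0)\subseteq G$ be type-definable over $Ac_0$, and suppose that no translate of $W(c_0)$ forks over $A$. Then $\bigcap_{i<n}W(c_i)$ is f-generic for every $n$.*

*Proof.* Stretch the sequence to a large length $\lambda$. Let $N$ be a model containing $A$ and all the $c_i$, and let $g$ realize the restriction to $N$ of a global f-generic type. Apply Fact 2.3 over $Ag$ to obtain $(c'_i)_{i\in\omega}$.

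Since $c'_0\equiv_Ac_0$, the set $g^{-1}W(c'_0)$ does not fork over $A$. The sequence $(g,c'_i)_{i\in\omega}$ is $A$-indiscernible, so by Fact 2.2 the set $g^{-1}\bigcap_{l<n}W(c'_l)$ does not fork over $A$.

Choose $i_0<\dots<i_{n-1}$ with $c_{i_0}\dots c_{i_{n-1}}\equiv_{Ag}c'_0\dots c'_{n-1}$. Then $g^{-1}\bigcap_{l<n}W(c_{i_l})$ does not fork over $A$, and so does not divide over $N$. By Proposition 2.6, $\bigcap_{l<n}W(c_{i_l})$ is f-generic. This set is conjugate to $\bigcap_{i<n}W(c_i)$. ∎

**Lemma 3.2.** *Let $V,E\subseteq G$ be type-definable over $B$, and let $v\in G\cap\operatorname{dcl}(B)$ be such that $V\cap vE$ is f-generic. If $(w_i)_{i\in\omega}$ is a $B$-indiscernible sequence in $G$, then both*
$$V\cap w_0w_1^{-1}vE\qquad\text{and}\qquad V\cap vw_0^{-1}w_1E$$
*are f-generic.*

*Proof.* Put $W=V\cap vE$. Let $(h_i)_{i\in\omega}$ be any $B$-indiscernible sequence in $G$, and choose a model $M\supseteq B$ over which it is indiscernible. Since $W$ is f-generic and defined over $M$, no translate of $h_0W$ forks over $M$. By Lemma 3.1, $h_0W\cap h_1W$ is f-generic. Hence so is its translate $W\cap h_0^{-1}h_1W$, and so is the larger set
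$$V\cap h_0^{-1}h_1vE.$$
Taking $h_i=w_i^{-1}$ gives the first assertion. Taking $h_i=w_iv^{-1}$ gives the second. ∎

### 3.2 Alternating Products

In the next lemma, the element $a$ does not depend on the index $t$.

**Lemma 3.3.** *Let $m\geqslant1$ and $I=\{q\in\mathbb Q:0<q<2m\}$. Let $(u_q,d_q)_{q\in I}$ be $B$-indiscernible, with $u_q\in G$, and put*
$$a=u_1u_2^{-1}u_3u_4^{-1}\cdots u_{2m-2}^{-1}u_{2m-1}.$$
*Let $t\in I$ be an odd integer. Let $V\subseteq G$ be type-definable over $B$, and $E\subseteq G$ type-definable over $Bd_t$. If $V\cap u_tE$ is f-generic, then so is $V\cap aE$.*

*Proof.* For odd integers $r\leqslant t\leqslant s$ in $I$, let $a_{r,s}=u_ru_{r+1}^{-1}\cdots u_{s-1}^{-1}u_s$. Thus $a_{t,t}=u_t$ and $a_{1,2m-1}=a$. We show by induction on $s-r$ that $V\cap a_{r,s}E$ is f-generic. The case $r=s=t$ is the hypothesis.

Suppose the claim holds for $r,s$, and put
$$B'=B\cup\{u_q,d_q:r\leqslant q\leqslant s\}.$$
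Then $V$, $E$ and $a_{r,s}$ are all defined over $B'$.

If $s+2\in I$, choose an increasing $\omega$-sequence of rationals in the interval $(s,2m)$ that begins with $s+1,s+2$. The corresponding $u_q$ form a $B'$-indiscernible sequence. Since
$$a_{r,s+2}=a_{r,s}\,u_{s+1}^{-1}u_{s+2},$$
the second assertion of Lemma 3.2 gives the claim for $r,s+2$.

If $r-2\in I$, choose an increasing $\omega$-sequence of rationals in $(0,r)$ that begins with $r-2,r-1$. Again the corresponding $u_q$ are $B'$-indiscernible. Since
$$a_{r-2,s}=u_{r-2}u_{r-1}^{-1}\,a_{r,s},$$
the first assertion of Lemma 3.2 gives the claim for $r-2,s$. ∎

The following proposition is the main step. It says that sets which can be translated into a common f-generic position already meet.

**Proposition 3.4.** *Let $(u_t,d_t)_{t\in\mathbb Q}$ be an indiscernible sequence with $u_t\in G$. Let $\psi(x,y)$ be a formula, and put $E_t=\psi(G,d_t)$. If $\bigcap_{t\in F}u_tE_t$ is f-generic for every finite $F\subset\mathbb Q$, then $\{\psi(x,d_t):t\in\mathbb Q\}$ is consistent.*

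*Proof.* Otherwise this set of formulas is $k$-inconsistent for some $k$. We show that
$$\chi(x;z,y):=\psi(z^{-1}\cdot x,y)$$
has TP₂.

Fix $n,m\geqslant1$. For $j<n$, let $I_j$ be the rational interval $(2mj,\,2m(j+1))$. Its odd integers are $t(j,i)=2mj+2i+1$ for $i<m$. Let
$$a_j=u_{2mj+1}\,u_{2mj+2}^{-1}\,u_{2mj+3}\cdots u_{2mj+2m-1}$$
be the alternating product over the integers of $I_j$. Consider the $n\times m$ array of formulas
$$\chi(x;a_j,d_{t(j,i)})\qquad(j<n,\ i<m).$$

Each row is $k$-inconsistent. Indeed, if $b$ satisfied $k$ formulas of row $j$, then $a_j^{-1}\cdot b$ would satisfy $k$ of the formulas $\psi(x,d_t)$.

Now fix a path $f:n\to m$, and write $t_j=t(j,f(j))$. For $l\leqslant n$ put
$$W_l=\bigcap_{j<l}a_jE_{t_j}\ \cap\bigcap_{l\leqslant j<n}u_{t_j}E_{t_j}.$$
We show by induction on $l$ that $W_l$ is f-generic. For $W_0$ this is the hypothesis.

Suppose $l<n$ and $W_l$ is f-generic. Let $V$ be the intersection of $G$ with all the terms of $W_l$ other than the one with $j=l$. Then
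$$W_l=V\cap u_{t_l}E_{t_l}\qquad\text{and}\qquad W_{l+1}=V\cap a_lE_{t_l}.$$
The set $V$ is type-definable over $B=\{u_q,d_q:q\notin I_l\}$, and the sequence $(u_q,d_q)_{q\in I_l}$ is $B$-indiscernible. After shifting indices by $2ml$, Lemma 3.3 shows that $W_{l+1}$ is f-generic.

In particular $W_n$ is non-empty, and any of its elements satisfies $\chi(x;a_j,d_{t_j})$ for all $j<n$. So every path is consistent. As $k$ does not depend on $n$ or $m$, the formula $\chi$ has TP₂, a contradiction. ∎

### 3.3 Main Result

**Proposition 3.5.** *Suppose $G$ has a global f-generic type. If $\psi(G,d)$ is generic, then $\psi(x,d)$ does not divide over $\varnothing$.*

*Proof.* Write $G=\bigcup_{i<n}u^i\psi(G,d)$, and suppose that $\psi(x,d)$ divides over $\varnothing$. Take an indiscernible sequence $(u^0_t,\dots,u^{n-1}_t,d_t)_{t\in\mathbb Q}$ of conjugates of $(u^0,\dots,u^{n-1},d)$ such that $\{\psi(x,d_t):t\in\mathbb Q\}$ is inconsistent. With $E_t=\psi(G,d_t)$, we have $G=\bigcup_{i<n}u_t^iE_t$ for every $t$.

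Let $p$ be a global f-generic type. For each $t$, it concentrates on one of the sets $u_t^iE_t$. So there is a single $i$ such that $p$ concentrates on $u_t^iE_t$ for infinitely many $t$. Every finite intersection of those sets is f-generic. By indiscernibility, $\bigcap_{t\in F}u^i_tE_t$ is then f-generic for every finite $F\subset\mathbb Q$. This contradicts Proposition 3.4. ∎

**Theorem 3.6.** *Conditions (1)–(5) of Theorem 1.1 are equivalent.*

*Proof.* The equivalence of (1) and (2) is Corollary 2.7. Condition (4) implies (5) because models are extension bases. We saw in Section 2.2 that (5) implies (1).

Assume (1). If a generic relatively definable set divides over $\varnothing$, then it is contained in $\psi(G,d)$ for some formula $\psi(x,d)$ that divides over $\varnothing$. The set $\psi(G,d)$ is also generic, contrary to Proposition 3.5. So (3) holds.

Assume (3), and let $A$ be an extension base. Consider
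$$\Psi(x)=G(x)\cup\{\neg\psi(g\cdot x,d):\ g\in G,\ \psi(x,d)\text{ forks over }A\}.$$
A global type $p$ extends $\Psi$ exactly when it concentrates on $G$ and no translate $gp$ contains a formula that forks over $A$. So it suffices to show that $\Psi$ is consistent.

If it is not, then
$$G=\bigcup_{i<n}g_i^{-1}\psi_i(G,d_i)$$
for some $g_i\in G$ and some formulas $\psi_i(x,d_i)$ that fork over $A$. Let $\psi(x,d)=\bigvee_{i<n}\psi_i(x,d_i)$. Then $\psi(G,d)$ is generic. By Fact 2.1, $\psi(x,d)$ divides over $A$, and hence over $\varnothing$. This contradicts (3), so (4) holds. ∎

**Theorem 3.7.** *Suppose $G$ has a global f-generic type, and let $A$ be an extension base. For a formula $\phi(x,c)$, the following are equivalent:*

1. *No translate of $\phi(G,c)$ forks over $A$.*
2. *For every $A$-indiscernible sequence $(c_i)_{i\in\omega}$ with $c_0=c$, and every $n$, the set $\bigcap_{i<n}\phi(G,c_i)$ is f-generic.*

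*Consequently, every $A$-invariant global f-generic type is strongly f-generic over $A$.*

*Proof.* That (1) implies (2) is Lemma 3.1.

Assume (2), and suppose that $g\phi(G,c)$ forks over $A$. By Fact 2.1 it is contained in $\psi(G,d)$ for some formula $\psi(x,d)$ that divides over $A$. Take an $A$-indiscernible sequence $(g_t,c_t,d_t)_{t\in\mathbb Q}$ with $(g_0,c_0,d_0)=(g,c,d)$ such that $\{\psi(x,d_t):t\in\mathbb Q\}$ is inconsistent. For each $t$ we have
$$\phi(G,c_t)\subseteq g_t^{-1}\psi(G,d_t).$$
By (2) and indiscernibility, all finite intersections of the sets on the left are f-generic. Hence so are those of the sets on the right. This contradicts Proposition 3.4 with $u_t=g_t^{-1}$.

Finally, let $p$ be f-generic and $A$-invariant, and let $\phi(x,c)\in p$. Then $p$ contains $\phi(x,c')$ for every $c'\equiv_Ac$, so (2) holds. Thus no translate of $p$ forks over $A$. ∎

In an NIP theory, global types that do not fork over a model $M$ are $M$-invariant. So Theorem 3.7 recovers the fact that an f-generic type that does not fork over $M$ is strongly f-generic over $M$ [7, 12]. We do not know whether that statement holds for non-invariant types in all NTP₂ theories.

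## 4 Applications

In this section $G$ is definable. We say that it *has strong f-generics* if it satisfies the conditions of Theorem 1.1(4) and (5). The results of [10] about such groups now apply to every NTP₂ group with an f-generic type. We record one of them.

For a model $M$, let $G^{00}_M$ and $G^\infty_M$ be the smallest subgroups of bounded index that are, respectively, type-definable over $M$ and invariant over $M$.

**Fact 4.1** ([10, §3]). *Suppose $G$ has strong f-generics. Let $R$ be the set of realizations of an f-generic complete type over a model $M$. Then $G^{00}_M=G^\infty_M=(RR^{-1})^2$.*

**Corollary 4.2.** *Under any of the following assumptions, $G$ has strong f-generics, and hence $G^{00}_M=G^\infty_M$ for every model $M$.*

1. *$G$ is not a finite union of definable sets that fail to be f-generic.*
2. *$G$ is inp-minimal.*
3. *Some global type on $G$ has a bounded orbit under translation.*
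4. *$G$ has a strongly f-generic type in some expansion of $T$.*

*Proof.* By Theorem 3.6 and Fact 4.1, it is enough to find a global f-generic type. Under (1), compactness gives one.

Under (2), Stonestrom [12, §4] proved that the definable sets that are not f-generic form an ideal. So Corollary 2.7 applies.

Under (3), let $p$ have bounded orbit, and suppose it concentrates on a definable set $D$ that is not f-generic. Apply Lemma 2.5 with $\lambda$ an infinite regular cardinal larger than the orbit. Infinitely many of the types $h_ip$ coincide. Their common value concentrates on infinitely many of the $k$-inconsistent sets $h_iD$, which is impossible.

Under (4), the given type is f-generic in the expansion; this implication does not use NTP₂. By Lemma 2.5, the f-genericity of a set does not depend on the language. So the restriction of the type to the language of $T$ is f-generic. ∎

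Assumption (3) is the hypothesis of Petrykowski's conjecture, which predicted definable amenability. That conjecture holds in NIP theories [7] but is false in general [3]. Corollary 4.2 shows that in NTP₂ theories a bounded orbit still yields strong f-generics.

Part (4) uses that the combinatorial condition passes easily to reducts. Group extensions are easier to handle with forking, so the theorem can be used in the other direction.

**Corollary 4.3.** *Let $H$ be a definable normal subgroup of $G$. If $H$ and $G/H$ have global f-generic types, then so does $G$.*

*Proof.* Work in $T^{\mathrm{eq}}$, with the parameters of $H$ named, and fix a model $M$. By Theorem 3.6 there are types $r$ on $H$ and $q$ on $G/H$ that are strongly f-generic over $M$.

We show that the partial type $\Psi$ from the proof of Theorem 3.6 is consistent for $A=M$. It suffices, given $B\supseteq M$ and $g_1,\dots,g_n\in G\cap B$, to find $b\in G$ with $g_ib\perp_MB$ for all $i$.

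Choose $e\in G$ with $eH\models q|_B$. Then $g_ieH\perp_MB$ for each $i$. By Fact 2.1(2) there are $e_i\in G$ with $e_iH=g_ieH$ and $e_i\perp_MB$. Let $z$ realize the restriction of $r$ to $Bee_1\dots e_n$, and put $b=ez$.

We have $g_ib=e_i(h_iz)$, where $h_i=e_i^{-1}g_ie\in H$. Since $h_ir$ does not fork over $M$, we get $h_iz\perp_MBe_i$. Base monotonicity and left transitivity of non-forking now give $(h_iz,e_i)\perp_MB$. Hence $g_ib\perp_MB$. ∎

## 5 An example with TP₂

We finish by showing that the last assertion of Theorem 3.7 needs NTP₂.

Consider the finite two-sorted structures $(V,Y,f)$, where $V$ is an $\mathbb F_2$-vector space, $Y$ is a set, and $f:V\to Y$ is any function. They form a uniformly locally finite Fraïssé class. Let $T$ be the theory of its limit, which has quantifier elimination, and let $G=(V,+)$. The formula $f(x+z)=y$ has TP₂.

The conditions
$$x\neq g\quad\text{and}\quad f(x+g)=f(g)\qquad(g\in G)$$
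determine a complete global type $p$, which is $\varnothing$-invariant.

The type $p$ is f-generic. Each of its formulas holds on a set of the form
$$D_F=\{x\notin F: f(x+g)=f(g)\text{ for all }g\in F\},$$
with $F$ a finite subspace. An $F$-indiscernible sequence $(h_i)$ in $G$ is either constant or pairwise incongruent modulo $F$. In the second case, the conditions $x\in h_i+D_F$ prescribe the values of $f$ at pairwise distinct vectors $x+h_i+g$. A new vector $x$ can meet these requirements. So $\bigcap_i(h_i+D_F)\neq\varnothing$ in both cases.

However, $p$ is not strongly f-generic over any small model $M$. Choose $h\in G$ with $f(h)\notin M$. The translate $h+p$ contains the formula $f(x)=f(h)$, which divides over $M$.
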